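\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\law}{\mathrm{Law}}
\newcommand{\dd}{\,\mathrm d}
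\newcommand{\one}{\mathbf 1}
\newcommand{\indep}{\mathrel{\perp\!\!\!\perp}}

\title{A Short Proof of the Representation Theorem for\\
Absolutely Continuous Curves of Filtered Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Acciaio, Kr\v{s}ek, Pammer and Rodrigues proved that, for $p>1$, every curve of
finite $p$-energy in the adapted Wasserstein space is realized by adapted
processes that live on one filtered probability space, depend absolutely
continuously on the parameter, and have the same speed as the curve in $p$-th
mean. We give a short proof of this theorem in its full generality. The filtered
space and the processes at dyadic parameters are fixed from the start, so that
only the probability measure has to be found by a limit. The regularity of the
trajectories then follows from submartingale convergence. Neither Lisini's
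superposition principle nor any compactness theorem for curves or for filtered
processes is used.
\end{abstract}

\section{Introduction}

This paper gives an elementary proof of the main theorem of Acciaio, Kr\v{s}ek,
Pammer and Rodrigues \cite[Theorem 3.3]{AKPR}, which represents absolutely
continuous curves of filtered processes on a common filtered probability space.

The classical model for this result is the superposition principle: for $p>1$, a
curve of finite $p$-energy in the $p$-Wasserstein space is the flow of marginals
of a random absolutely continuous curve with the same mean energy. We refer to
Ambrosio, Gigli and Savar\'e \cite[Chapter 8]{AGS} for the Euclidean theory, and
to Lisini \cite{Lis} for complete separable metric spaces.

For stochastic processes, the Wasserstein space is replaced by the space
$(\FP_p,\AW_p)$ of Bartl, Beiglb\"ock and Pammer \cite{BBP}. Its points are
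processes together with their filtrations, and its metric is defined through
bicausal couplings. Given a curve $(\X^u)_{u\in[0,1]}$ of finite $p$-energy in
this space, the theorem of \cite{AKPR} provides one filtered probability space
and adapted processes $Y^u$ on it such that $Y^u$ represents $\X^u$ for every
$u$, the trajectories $u\mapsto Y^u(\omega)$ are absolutely continuous, and the
$L^p$-norm of their speed is the speed of the curve. The additional difficulty
lies in the filtration. It must contain the past of all the processes, and yet
reveal nothing new about the future of any of them.

The proof in \cite[Section 6]{AKPR}, the only complete one known to us, follows
Lisini's scheme. It regards discrete approximations as filtered processes with
values in a space of $L^p$-curves, and extracts a limit by combining a compactness
criterion in that space with the adapted Prokhorov theorem of \cite{BBP}.
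Continuous trajectories are recovered through a metric Sobolev space, and the
limit is identified by test functions on the canonical space. More recently,
Pinzi and Savar\'e \cite{PS} lifted curves in the twice iterated Wasserstein
space by combining Lisini's theorem with a measurable selection, and they name
higher iterates and filtered processes as a direction for further work. A proof
along those lines would start from Lisini's theorem, which is the one-period case
of the statement to be proved.

Our approach is to let neither the filtration nor the processes vary. We take the
product of the filtered spaces of the $\X^u$ over all dyadic $u$, and look for a
measure on it. As the marginals are prescribed, the requirement on the filtration
is a family of \emph{linear} equations for this measure, and these survive an
ordinary weak limit. Hence the limit represents the right processes by
construction. Trajectories are examined only afterwards, under a single measure,
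where it suffices to observe that dyadic speeds form a submartingale. Apart from
textbook analysis and probability, we use only that $\AW_p$ is a pseudo-metric,
which the statement of the theorem presupposes.

The individual devices have precedents, and our contribution is to show that
together they suffice. Taking the limit on a product space indexed by dyadic
parameters, and extending the paths afterwards, is the method of Ambrosio, Erbar
and Savar\'e \cite[Proposition 5.5]{AES} in the setting without filtrations.
Couplings are concatenated along a grid in both \cite{Lis} and \cite{AKPR}, and
the fact that bicausal couplings concatenate to a multicausal one is
\cite[Lemma A.5]{AKP}. The closedness of causality under weak limits with fixed
marginals goes back to Lassalle \cite{Las}; see also Beiglb\"ock and Lacker
\cite{BL} and Jiang and Lim \cite[Proposition 3.2]{JL}. Countably many filtered
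processes are placed on a common basis by Beiglb\"ock, Pfl\"ugl and Schrott
\cite{BPS}, with optimal distance to one distinguished process. Finally,
differentiation by dyadic martingales is classical; see Doob
\cite[Chapter VII]{Doob}. We prove each of these ingredients in the form in which
we need it.

Section~\ref{sec:prelim} fixes the notation and contains two short lemmas.
Section~\ref{sec:repr} states the theorem together with its easy converse, and
Section~\ref{sec:proof} proves it. Two known measure-theoretic facts are proved
in Appendix~\ref{sec:app}.

\section{Preliminaries and notation}\label{sec:prelim}

Throughout, $p\in(1,\infty)$. Let $(S,d)$ be a metric space. A curve
$f:[0,1]\to S$ belongs to $AC^p(S)$, or is absolutely continuous with finite
$p$-energy, if some non-negative $m\in L^p([0,1])$ satisfies
\begin{equation}\label{eq:AC}
 d(f(u),f(v))\le\int_u^v m(r)\dd r,\qquad 0\le u\le v\le1.
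\end{equation}
Its metric derivative is $|f'|(u)\coloneqq\limsup_{v\to u}d(f(u),f(v))/|u-v|$. We
use the basic fact that, for $f\in AC^p(S)$, the function $|f'|$ is an admissible
choice of $m$ in \eqref{eq:AC}, and that $|f'|\le m$ a.e.\ for every other
admissible $m$; see \cite[Theorem 1.1.2]{AGS}. The space $C(S)$ of continuous
curves carries the uniform metric. If $S$ is separable, the Borel $\sigma$-field
of $C(S)$ is generated by the evaluations, and $(f,u)\mapsto|f'|(u)$ is jointly
measurable on $C(S)\times[0,1]$, since the upper limit can be taken along
rational $v$.

Let $D_n\coloneqq\{k2^{-n}:0\le k\le2^n\}$ and $D\coloneqq\bigcup_nD_n$. For
$r\in[0,1)$, let $I_n(r)$ be the interval $[k2^{-n},(k+1)2^{-n})$ that contains
$r$. The dyadic speeds and energies of a map $f:D\to S$ are
\[
 s_n(f,r)\coloneqq2^n\,d(f(a),f(b))\ \text{ where }[a,b)=I_n(r),
 \qquad e_n(f)\coloneqq\int_0^1s_n(f,r)^p\dd r.
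\]

\begin{lemma}\label{lem:dyadic}
Let $S$ be complete and $f:D\to S$. The sequence $(e_n(f))_n$ is non-decreasing.
If it is bounded, then $f$ extends to a curve in $AC^p(S)$, and
$|f'|(r)\le\lim_ns_n(f,r)$ for a.e.\ $r$.
\end{lemma}

\begin{proof}
Write $s_n=s_n(f,\cdot)$. By the triangle inequality, the value of $s_n$ on a
dyadic interval of length $2^{-n}$ is at most the mean of the values of $s_{n+1}$
on its two halves. So $(s_n)$ is a non-negative submartingale on $[0,1)$, for
Lebesgue measure and the dyadic filtration. The first claim follows from Jensen's
inequality. If $(s_n)$ is bounded in $L^p$, then, as $p>1$, it converges a.e.\ and
in $L^1$ to some $s\in L^p$. For $u<v$ in $D$ and all large $n$, the triangle
inequality gives
\[
 d(f(u),f(v))\le\int_u^vs_n(r)\dd r\xrightarrow{n\to\infty}\int_u^vs(r)\dd r.
\]
Thus $f$ is uniformly continuous, and its continuous extension satisfies
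\eqref{eq:AC} with $m=s$.
\end{proof}

Conversely, \eqref{eq:AC} implies $e_n(f)\le\int_0^1m^p\dd r$. For complete $S$, the
set $AC^p(S)$ therefore equals $\{f\in C(S):\sup_ne_n(f)<\infty\}$ and is Borel
in $C(S)$.

We write $\cG\indep_{\cH}\cK$ if the $\sigma$-fields $\cG$ and $\cK$ are
conditionally independent given $\cH$. When $\cH\subseteq\cG$, this is equivalent
to each of the following conditions:
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $\E[U\mid\cG]$ has an $\cH$-measurable version for every bounded
$\cK$-measurable $U$;
\item\label{C2} $\E[\one_A(h-\E[h\mid\cH])]=0$ for every $A\in\cK$ and every
bounded $\cG$-measurable $h$.
\end{enumerate}
The first is Doob's criterion \cite[Proposition 5.6]{Kal}, and the two are linked
by the identity
\begin{equation}\label{eq:duality}
 \E\big[\one_A(h-\E[h\mid\cH])\big]
 =\E\big[h\,(\PP[A\mid\cG]-\PP[A\mid\cH])\big].
\end{equation}
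In \ref{C2}, it is enough to take $A$ from a $\pi$-system that generates $\cK$.

\subsection{Filtered processes}

Let $(\cX_t,d_t)$, $t=1,\dots,T$, be complete separable metric spaces. From now
on, $d$ denotes the metric $d(x,y)\coloneqq(\sum_td_t(x_t,y_t)^p)^{1/p}$ on
$\cX\coloneqq\prod_t\cX_t$.

\begin{definition}
A filtered process $\X=(\Omega^\X,\cF^\X,(\cF^\X_t)_{t=1}^T,\PP^\X,X)$ is a
filtered probability space with an adapted process $X=(X_t)_{t=1}^T$, where $X_t$
takes values in $\cX_t$. A coupling of two filtered processes $\X$ and $\Y$ is a
probability measure $\pi$ on $\cF^\X\otimes\cF^\Y$ with marginals $\PP^\X$ and
$\PP^\Y$. It is bicausal if, under $\pi$,
\begin{equation}\label{eq:bicausal}
 \cF_T^\X\indep_{\cF_t^\X}\cF_t^\Y
 \qquad\text{and}\qquad
 \cF_T^\Y\indep_{\cF_t^\Y}\cF_t^\X,\qquad t=1,\dots,T.
\end{equation}
\end{definition}

Here and below, functions and $\sigma$-fields on a factor are also regarded as
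objects on the product. For filtered processes with finite $p$-th moment, that is,
with $d(X,x_0)\in L^p(\PP^\X)$ for some $x_0\in\cX$, the adapted Wasserstein
distance is
\[
 \AW_p(\X,\Y)\coloneqq\inf\big\{\|d(X,Y)\|_{L^p(\pi)}:
 \pi\text{ is a bicausal coupling of $\X$ and $\Y$}\big\}.
\]
This is a pseudo-metric \cite[Section 3]{BBP}. Identifying processes at distance
zero gives the metric space $\FP_p$, and we use the same symbol for a process and
its class. Every class has a \emph{Polish representative}, by which we mean that
$\Omega^\X$ is a Polish space and $\cF^\X=\cF^\X_T$ is its Borel $\sigma$-field;
see Lemma~\ref{lem:polish}.

All upper bounds on $\AW_p$ will come from couplings carried by a graph.

\begin{lemma}\label{lem:graph}
Let $\X$ and $\Y$ be filtered processes with finite $p$-th moment, and let
$\xi:\Omega^\Y\to\Omega^\X$ be measurable with law $\PP^\X$. Suppose that the
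$\sigma$-fields $\cG_t\coloneqq\xi^{-1}(\cF^\X_t)$ satisfy
\[
 \cG_t\subseteq\cF_t^\Y\qquad\text{and}\qquad\cG_T\indep_{\cG_t}\cF_t^\Y,
 \qquad t=1,\dots,T.
\]
Then $\AW_p(\X,\Y)\le\|d(X\circ\xi,Y)\|_{L^p(\PP^\Y)}$.
\end{lemma}

\begin{proof}
Take $\pi\coloneqq(\xi,\mathrm{id})_\#\PP^\Y$. Pulled back to $\Omega^\Y$, the
conditions \eqref{eq:bicausal} read $\cG_T\indep_{\cG_t}\cF_t^\Y$ and
$\cF_T^\Y\indep_{\cF_t^\Y}\cG_t$. The first is assumed, and the second holds
because $\cG_t\subseteq\cF_t^\Y$.
\end{proof}

\section{Representation of curves in
\texorpdfstring{$AC^p(\FP_p)$}{ACp(FPp)}}\label{sec:repr}

We write $|\X'|$ for the metric derivative of a curve $u\mapsto\X^u$ in
$(\FP_p,\AW_p)$. For processes $(Y^u)_{u\in[0,1]}$ on one probability space,
$|Y'|(u)$ denotes the random variable obtained by taking the metric derivative of
each trajectory $u\mapsto Y^u(\omega)$ in $(\cX,d)$.

The construction takes place on the product of the spaces of the $\X^u$, $u\in D$,
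with the product filtration, and runs as follows.
\begin{enumerate}[label=(\roman*)]
\item We join the coordinates in $D_n$ into a Markov chain, using almost optimal
bicausal couplings of neighbours.
\item We pass to a weak limit of these measures. Under it, each coordinate still
represents its process, and the $L^p$-distance between two coordinates is at most
the length of the curve between them.
\item We extend almost every trajectory from $D$ to $[0,1]$ by
Lemma~\ref{lem:dyadic}.
\item We compare the resulting curve in $\FP_p$ with the given one. Both are
continuous and they agree on $D$, so they coincide.
\end{enumerate}

\begin{remark}
Item (i) is shared with \cite{AKPR}, except that optimal couplings need not be
shown to exist. The saving comes afterwards. Tightness in (ii) requires no
estimate, because the marginals do not depend on $n$. The limit needs no separate
identification, because the evaluations at dyadic parameters are coordinates,
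whereas evaluations are lost in a space of $L^p$-curves. In (iii), a single
estimate yields both the absolute continuity and the sharp bound on the speed.
\end{remark}

We begin with the easy direction, which is \cite[Theorem 3.2]{AKPR}.

\begin{proposition}\label{prop:easy}
Let $\Y^u=(\Omega,\cF,(\cF_t)_{t=1}^T,\PP,Y^u)$, $u\in[0,1]$, be filtered
processes on a common basis, with all trajectories $u\mapsto Y^u(\omega)$ in
$AC^p(\cX)$. Suppose that $\Y^0\in\FP_p$ and $\int_0^1\E[|Y'|^p(r)]\dd r<\infty$.
Then $u\mapsto\Y^u$ belongs to $AC^p(\FP_p)$, and
$|\Y'|^p(r)\le\E[|Y'|^p(r)]$ for a.e.\ $r$.
\end{proposition}

\begin{proof}
For $u\le v$, Minkowski's integral inequality gives
\[
 \|d(Y^u,Y^v)\|_{L^p(\PP)}
 \le\Big\|\int_u^v|Y'|(r)\dd r\Big\|_{L^p(\PP)}
 \le\int_u^v\E\big[|Y'|^p(r)\big]^{1/p}\dd r.
\]
In particular, every $\Y^v$ has finite $p$-th moment. By Lemma~\ref{lem:graph}
with $\xi=\mathrm{id}$, the left-hand side dominates $\AW_p(\Y^u,\Y^v)$, and both
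claims follow.
\end{proof}

The main result is the converse, with equality of the speeds. It is proved in the
next section.

\begin{theorem}[{\cite[Theorem 3.3]{AKPR}}]\label{thm:main}
Let $p\in(1,\infty)$ and $(\X^u)_{u\in[0,1]}\in AC^p(\FP_p)$. There are filtered
processes $\Y^u=(\Omega,\cF,(\cF_t)_{t=1}^T,\PP,Y^u)$, $u\in[0,1]$, on one
filtered probability space, with the following properties:
\begin{enumerate}[label=(\roman*)]
\item $\AW_p(\Y^u,\X^u)=0$ for every $u\in[0,1]$;
\item for every $\omega\in\Omega$, the trajectory $u\mapsto Y^u(\omega)$ belongs to
$AC^p(\cX)$; in particular, it is continuous, and
$\eta\coloneqq\law_\PP((Y^u)_{u\in[0,1]})$ is a Borel probability measure on
$C(\cX)$ concentrated on $AC^p(\cX)$;
\item for a.e.\ $u\in[0,1]$,
\[
 |\Y'|^p(u)=\int_{C(\cX)}|f'|^p(u)\,\eta(\mathrm df).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For $T=1$ every coupling is bicausal, so the proof below also establishes Lisini's
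theorem \cite[Theorem 5]{Lis}. The assumption $p>1$ enters only once, to make the
submartingale in Lemma~\ref{lem:dyadic} uniformly integrable. It cannot be dropped,
as the standard example $u\mapsto(1-u)\delta_0+u\delta_1$ on $\cX=\{0,1\}$ shows.
\end{remark}

\section{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{the main theorem}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m\coloneqq|\X'|\in L^p([0,1])$. For each $u\in D$, choose a Polish
representative $(\Omega^u,\cF^u_T,(\cF^u_t)_{t=1}^T,\PP^u,X^u)$ of $\X^u$, and set
\[
 \Omega\coloneqq\prod_{u\in D}\Omega^u,\qquad
 \cF_t\coloneqq\bigotimes_{u\in D}\cF_t^u,\qquad\cF\coloneqq\cF_T.
\]
Then $\Omega$ is Polish, $\cF$ is its Borel $\sigma$-field, and $\cF_T^u$ is
generated by the coordinate $\omega^u$. By a \emph{$t$-rectangle} we mean a finite
intersection of sets from $\bigcup_{u\in D}\cF_t^u$. The $t$-rectangles form a
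$\pi$-system that generates $\cF_t$.

\medskip
{\bf Step 1: A Markov chain along $D_n$.}
Fix $n$, and write $N=2^n$ and $u_i=i/N$. For $0\le i<N$, choose a bicausal
coupling $\pi^i$ of $\X^{u_i}$ and $\X^{u_{i+1}}$ with
\[
 \|d(X^{u_i},X^{u_{i+1}})\|_{L^p(\pi^i)}\le\int_{u_i}^{u_{i+1}}m(r)\dd r+4^{-n}.
\]
Disintegrating the $\pi^i$, we obtain a probability measure $\PP_n$ on $\Omega$
under which $(\omega^{u_i})_{i=0}^N$ is a Markov chain, the pair
$(\omega^{u_i},\omega^{u_{i+1}})$ has law $\pi^i$, and the remaining coordinates
are drawn independently with laws $\PP^u$. By Minkowski's inequality,
\begin{equation}\label{eq:cost-n}
 \|d(X^u,X^v)\|_{L^p(\PP_n)}\le\int_u^vm(r)\dd r+2^{-n},
 \qquad u<v\text{ in }D_n.
\end{equation}

Fix $t$ and let $A=A_0\cap\dots\cap A_N$ with $A_i\in\cF_t^{u_i}$. We claim that
$\PP_n[A\mid\cF_T^{u_i}]$ has an $\cF_t^{u_i}$-measurable version for every $i$.
Put
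\[
 L_i\coloneqq\PP_n[A_0\cap\dots\cap A_i\mid\cF_T^{u_i}],\qquad
 R_i\coloneqq\PP_n[A_i\cap\dots\cap A_N\mid\cF_T^{u_i}].
\]
The Markov property gives $\PP_n[A\mid\cF_T^{u_i}]=L_iR_i$, as well as
\[
 R_N=\one_{A_N},\qquad R_i=\one_{A_i}\,\E_n[R_{i+1}\mid\cF_T^{u_i}],\quad i<N.
\]
By \ref{C1} and the first condition in \eqref{eq:bicausal} for $\pi^i$, the operator
$\E_n[\,\cdot\mid\cF_T^{u_i}]$ sends bounded $\cF_t^{u_{i+1}}$-measurable functions
to $\cF_t^{u_i}$-measurable ones. By backward induction, each $R_i$ has an
$\cF_t^{u_i}$-measurable version. The same argument for the reversed chain, with
the second condition in \eqref{eq:bicausal}, applies to $L_i$. This proves the
claim.

Now let $u\in D_n$, let $h$ be a bounded Borel function on $\Omega^u$, and let $h_t$
be a bounded version of $\E^{\PP^u}[h\mid\cF_t^u]$. The claim and
\eqref{eq:duality} yield
\begin{equation}\label{eq:linear}
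 \E_n\big[\one_A\,(h-h_t)(\omega^u)\big]=0.
\end{equation}
Note that $h_t$ is determined by $\PP^u$ and does not depend on $n$.

\medskip
{\bf Step 2: The measure $\PP$.}
All $\PP_n$ have the marginals $(\PP^u)_{u\in D}$. By Lemma~\ref{lem:limit}, a
subsequence converges to a measure $\PP$ with the same marginals, and the
expectations of $\one_A\,(h-h_t)(\omega^u)$ and of $d(X^u,X^v)^p\wedge M$ converge
along it, for every $t$-rectangle $A$ and every $M>0$.

For a given $t$-rectangle $A$ and a given $u\in D$, equation \eqref{eq:linear}
holds for all large $n$, and hence also under $\PP$. By \ref{C2}, this means that,
under $\PP$,
\begin{equation}\label{eq:multicausal}
 \cF_T^u\indep_{\cF_t^u}\cF_t,\qquad u\in D,\quad t=1,\dots,T.
\end{equation}
Likewise, truncating in \eqref{eq:cost-n} and letting first $n$ and then $M$ tend
to infinity, we find
\begin{equation}\label{eq:cost}
 \|d(X^u,X^v)\|_{L^p(\PP)}\le\int_u^vm(r)\dd r,\qquad u<v\text{ in }D.
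\end{equation}

\medskip
{\bf Step 3: The trajectories.}
Let $X^\bullet$ be the random map $D\ni u\mapsto X^u\in\cX$. By \eqref{eq:cost} and
Jensen's inequality,
\begin{equation}\label{eq:speed-n}
 \E\big[s_n(X^\bullet,r)^p\big]\le2^n\int_{I_n(r)}m(v)^p\dd v,\qquad r\in[0,1).
\end{equation}
Integration in $r$ gives $\E[e_n(X^\bullet)]\le\int_0^1m^p\dd r$. Since
$e_n(X^\bullet)$ is non-decreasing in $n$, monotone convergence shows that the event
$\{\sup_ne_n(X^\bullet)<\infty\}$ has probability one. We replace $\Omega$ by this
event and all $\sigma$-fields by their traces, which affects neither the laws of
the coordinates nor \eqref{eq:multicausal}.

By Lemma~\ref{lem:dyadic}, for every $\omega\in\Omega$ the map $X^\bullet(\omega)$
extends to a curve $u\mapsto Y^u(\omega)$ in $AC^p(\cX)$. Each $Y_t^u$ is the
pointwise limit of $X_t^v$ as $D\ni v\to u$, and is therefore $\cF_t$-measurable.
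So $\Y^u\coloneqq(\Omega,\cF,(\cF_t)_{t=1}^T,\PP,Y^u)$ is a filtered process, and
(ii) holds. By the same lemma and Fubini's theorem, for a.e.\ $r$ we have
$|Y'|(r)\le\liminf_ns_n(X^\bullet,r)$ almost surely. Fatou's lemma,
\eqref{eq:speed-n} and Lebesgue's differentiation theorem then give
\begin{equation}\label{eq:speed}
 \E\big[|Y'|^p(r)\big]\le m(r)^p\qquad\text{for a.e.\ }r\in[0,1].
\end{equation}

\medskip
{\bf Step 4: Proof of (i) and (iii).}
Let $u\in D$. By \eqref{eq:multicausal}, Lemma~\ref{lem:graph} applies to the
coordinate map $\xi(\omega)=\omega^u$. As $Y^u=X^u\circ\xi$, it gives
$\AW_p(\X^u,\Y^u)=0$. By \eqref{eq:speed} and Proposition~\ref{prop:easy}, the
curve $u\mapsto\Y^u$ is continuous in $\FP_p$. It agrees with the continuous curve
$u\mapsto\X^u$ on the dense set $D$, hence everywhere, which is (i). In
particular, $|\Y'|=m$. Using Proposition~\ref{prop:easy} and \eqref{eq:speed} once
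more, we obtain
\[
 |\Y'|^p(r)\le\E\big[|Y'|^p(r)\big]\le m(r)^p=|\Y'|^p(r)
 \qquad\text{for a.e.\ }r\in[0,1].
\]
The expectation equals $\int|f'|^p(r)\,\eta(\mathrm df)$, so (iii) follows.
\end{proof}

\appendix
\section{Appendix}\label{sec:app}

\subsection{Polish representatives}

The following construction is the information process of \cite[Section 3.1]{BBP}.

\begin{lemma}\label{lem:polish}
Every $\X\in\FP_p$ has a Polish representative.
\end{lemma}

\begin{proof}
Define Polish spaces $\cZ_t$ and $\cF_t^\X$-measurable maps
$\xi_t:\Omega^\X\to\cZ_t$ by $\cZ_T\coloneqq\cX_T$, $\xi_T\coloneqq X_T$ and, for
$t<T$,
\[
 \cZ_t\coloneqq\cX_t\times\mathcal P(\cZ_{t+1}),\qquad
 \xi_t\coloneqq(X_t,\kappa_t),\qquad
 \kappa_t\coloneqq\law(\xi_{t+1}\mid\cF_t^\X).
\]
Here $\mathcal P(\cdot)$ is the space of Borel probability measures with the weak
topology. Let $\overline\X$ consist of the space $\cZ\coloneqq\prod_t\cZ_t$, its Borel
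$\sigma$-field, its coordinate filtration, the law of $\xi\coloneqq(\xi_t)_{t=1}^T$,
and the process $\overline X$ formed by the $\cX_t$-components. Then
$\overline X\circ\xi=X$, and
$\cG_t\coloneqq\sigma(\xi_1,\dots,\xi_t)\subseteq\cF_t^\X$. For bounded Borel $g$,
\[
 \E\big[g(\xi_1,\dots,\xi_{t+1})\mid\cF_t^\X\big]
 =\int g(\xi_1,\dots,\xi_t,z)\,\kappa_t(\mathrm dz)
\]
is $\cG_t$-measurable. By backward induction, $\E[h\mid\cF_t^\X]=\E[h\mid\cG_t]$ for
every $t$ and every bounded $\cG_T$-measurable $h$. Thus
$\cG_T\indep_{\cG_t}\cF_t^\X$ by \ref{C2}, and Lemma~\ref{lem:graph} gives
$\AW_p(\overline\X,\X)=0$.
\end{proof}

\subsection{Weak limits with fixed marginals}

When the marginals are fixed, weak convergence extends to certain discontinuous
integrands; compare \cite{Las} and \cite[Lemma 2.5]{BL}.

\begin{lemma}\label{lem:limit}
Let $(\PP_n)$ be Borel probability measures on a countable product
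$\prod_u\Omega^u$ of Polish spaces, all with the marginals $(\PP^u)_u$. Then a
subsequence converges weakly to a measure $\PP$ with the same marginals. Along it,
$\E_n[H]\to\E[H]$ whenever
\[
 H(\omega)=\varphi\big(h_1(\omega^{u_1}),\dots,h_k(\omega^{u_k})\big),
\]
where the $h_j$ are Borel maps into Polish spaces and $\varphi$ is bounded and
continuous. In particular, this applies to finite products of bounded Borel
functions of single coordinates.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$. Choose compact sets $K^u\subseteq\Omega^u$ with
$\sum_u\PP^u[\Omega^u\setminus K^u]\le\varepsilon$. Their product is compact and has
$\PP_n$-measure at least $1-\varepsilon$ for every $n$. Prokhorov's theorem gives the
subsequence and its limit, whose marginals are the $\PP^u$ because the projections
are continuous.

By Lusin's theorem \cite[Theorem 17.12]{Kec}, the restriction of $h_j$ to some closed
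set $C_j$ with $\PP^{u_j}[C_j]\ge1-\varepsilon/k$ is continuous. So the restriction
of $H$ to the closed set $C\coloneqq\bigcap_j\{\omega^{u_j}\in C_j\}$ is continuous.
By Tietze's theorem, it has a continuous extension $\widetilde H$ bounded by
$\|\varphi\|_\infty$. Under $\PP$ and under every $\PP_n$, the set $C$ has measure at
least $1-\varepsilon$, so the expectations of $H$ and $\widetilde H$ differ by at most
$2\varepsilon\|\varphi\|_\infty$. Since $\E_n[\widetilde H]\to\E[\widetilde H]$ and
$\varepsilon$ is arbitrary, $\E_n[H]\to\E[H]$. For the last assertion, let the $h_j$
take values in compact intervals and let $\varphi$ be the product.
\end{proof}

\end{document}
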